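\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short proof that the unit ball of $\ell_\infty$ is plastic]
{A short proof that the unit ball of real $\ell_\infty$ is plastic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Haller and Leo showed that every non-expansive bijection of the closed unit ball of real $\ell_\infty$ is an isometry, by reducing the problem to a theorem of Fakhoury. We give a short proof that needs neither that theorem nor any other earlier result on plasticity. After a signed permutation of the coordinates, the inverse map can only push non-zero coordinates away from zero. A minimal counterexample argument then shows that it fixes a dense set.
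\end{abstract}

\maketitle

\section{Introduction}
A metric space is \emph{plastic}, in the terminology of Naimpally, Piotrowski, and Wingler \cite{NPW}, if its only \emph{non-expansive} (that is, $1$-Lipschitz) bijections onto itself are isometries.

Cascales, Kadets, Orihuela, and Wingler \cite{CKOW} established this property for the unit balls of strictly convex Banach spaces and asked whether all unit balls have it. The balls of $\ell_1$ \cite{KZ}, $c$ \cite{Leo}, and $c_0$ \cite{Tang} do, while a recent preprint of Colbrook and Sadeghi \cite{CS} presents a separable counterexample.

The case of $\ell_\infty$ was settled by Haller and Leo \cite{HL}. Using coverings by balls and \cite[Theorem~2.3]{CKOW}, they show that a non-expansive bijection preserves extreme points. To pass from the extreme points to the whole ball, they invoke a result of Fakhoury \cite[Corollary~5.3]{Fak}. That result comes at the end of a long study of $C(K)$ spaces, whose main argument uses one induction over finite-dimensional faces and another over thresholds for the size of the coordinates.

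Levchenko and Zavarzina \cite{LZ} proved that the unit sphere of $\ell_\infty$ is plastic, and Kurik \cite{Kur} proved that a non-expansive bijection of any unit ball is an isometry if it maps the sphere into itself. To apply either result here, one would first have to show that the sphere is preserved.

We prove the theorem of Haller and Leo directly, in the following explicit form.

\begin{theorem}\label{thm:main}
Write $B$ for the closed unit ball of real $\ell_\infty$, and let $F\colon B\to B$ be a non-expansive bijection. Then there are a permutation $\sigma$ of $\mathbb N$ and signs $\theta_n\in\{-1,1\}$ such that $F(x)_{\sigma(n)}=\theta_nx_n$ for all $x\in B$ and $n\in\mathbb N$. In particular, $F$ is an isometry, and so $B$ is plastic.
\end{theorem}

The proof consists of two lemmas and relies on none of the results above. Lemma~\ref{lem:signs} finds $\sigma$ and the signs. It is a condensed form of the coordinate argument of \cite{HL}, which goes back to Leo \cite{Leo}. In place of coverings we use preimages of sign vectors, as in parts of the proof of \cite[Lemma~3.1]{Fak}, but we do not need to know that these preimages are extreme points.

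The main simplification is Lemma~\ref{lem:dense}, which takes the place of Fakhoury's theorem. The ideas of working on a dense set and of comparing a point with a fixed point obtained by pushing coordinates to $\pm1$ appear in \cite{Leo,Fak,LZ}. The ingredient that we believe to be new is the choice of the dense set: the moduli of the coordinates lie in a well-ordered set, and those below $1$ are pairwise distinct. It then suffices to examine a smallest coordinate that moves, and one comparison finishes the proof.

The last section records what the argument gives for $\ell_\infty(\Gamma)$.

\section{Proof of the main theorem}

Throughout, $\mathbb N=\{1,2,\dots\}$, the $e_n$ are the coordinate vectors, and $F$ is as in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:signs}
There are a permutation $\sigma$ of $\mathbb N$ and signs $\theta_n\in\{-1,1\}$ such that, for all $x\in B$ and $n\in\mathbb N$,
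\begin{equation}\label{eq:signs}
F(x)_{\sigma(n)}\neq0\quad\Longrightarrow\quad\theta_nx_nF(x)_{\sigma(n)}>0.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in E=\{-1,1\}^{\mathbb N}$, write $v'=F^{-1}(v)$. For all $x\in B$ and $v\in E$,
\begin{equation}\label{eq:test}
F(x)_kv_k<0\ \text{ for some }k\quad\Longrightarrow\quad x_nv'_n<0\ \text{ for some }n.
\end{equation}
Indeed, the hypothesis gives $\|x-v'\|\geq\|F(x)-v\|>1$, whereas the failure of the conclusion gives $\|x-v'\|\leq1$. Taking $x=0$ in \eqref{eq:test} shows that $F(0)=0$. Hence $F(x)\neq0$ for $x\neq0$.

Fix $n$. Let $a=F(se_n)$ and $b=F(te_n)$, where $-1\leq s<0<t\leq1$, and take any $j,k$ with $a_j\neq0$ and $b_k\neq0$. No $v\in E$ satisfies both $a_jv_j<0$ and $b_kv_k<0$, since \eqref{eq:test} would make $v'_n$ both positive and negative. Therefore $j=k$ and $a_kb_k<0$. As $s,t,j,k$ were arbitrary, $F$ maps the segment $[-e_n,e_n]$ into a single axis $\mathbb Re_{\sigma(n)}$, and there is a sign $\theta_n$ with $\sgn F(\pm e_n)_{\sigma(n)}=\pm\theta_n$. By continuity, the image of the segment contains a neighbourhood of $0$ in that axis. Since $F$ is injective and distinct segments meet only at $0$, the map $\sigma$ is injective. Also, \eqref{eq:test} with $x=-\theta_nv_{\sigma(n)}e_n$ and $k=\sigma(n)$ gives
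\begin{equation}\label{eq:preimage}
\sgn v'_n=\theta_nv_{\sigma(n)}\qquad(v\in E).
\end{equation}

Now let $x\in B$ and $k\in\mathbb N$ satisfy $F(x)_k\neq0$. As $\sigma$ is injective, we can choose $v\in E$ with $F(x)_kv_k<0$ and with $\theta_nx_nv_{\sigma(n)}\geq0$ whenever $\sigma(n)\neq k$. By \eqref{eq:test} and \eqref{eq:preimage}, some $n$ has $\theta_nx_nv_{\sigma(n)}<0$. For this $n$ we must have $\sigma(n)=k$, and hence $\theta_nx_nF(x)_k>0$. This proves \eqref{eq:signs}, and the choice $x=F^{-1}(e_k)$ shows that $\sigma$ is onto.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $H\colon B\to B$ satisfy $\|H(y)-H(z)\|\geq\|y-z\|$ for all $y,z\in B$. Suppose that $H(y)_n$ lies in the closed interval between $y_n$ and $\sgn y_n$ whenever $y_n\neq0$. Then the fixed points of $H$ are dense in $B$.
\end{lemma}

\begin{proof}
Fix $N\in\mathbb N$ and consider the pairwise disjoint sets
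\[
W_n=\Bigl\{\frac{k-2^{-n}}{N}:k=1,\dots,N\Bigr\}\subset(0,1)\qquad(n\in\mathbb N).
\]
The set $W=\{1\}\cup\bigcup_nW_n$ consists of $1$ and $N$ increasing sequences, so each of its non-empty subsets has a least element. Every point of $B$ is within $1/N$ of a point of
\[
D=\bigl\{y\in B:|y_n|\in W_n\cup\{1\}\text{ for all }n\bigr\},
\]
so it suffices to show that $H$ fixes every point of $D$.

Suppose not. Among all pairs $(y,n)\in D\times\mathbb N$ with $H(y)_n\neq y_n$, choose one for which $t=|y_n|$ is least. Then $t<|H(y)_n|\leq1$. Let $t^+$ be the least element of $W$ greater than $t$, and define $z\in D$ by
\[
z_m=\begin{cases}
y_m&\text{if }|y_m|<t,\\
\sgn y_m&\text{if }|y_m|\geq t.
\end{cases}
\]
On $D$, the map $H$ changes no coordinate of modulus less than $t$, by minimality, and none of modulus $1$, by hypothesis. Thus $H(z)=z$.

Since the sets $W_m$ are disjoint, each $m\neq n$ has either $|y_m|<t$ or $|y_m|\geq t^+$. In the first case $H(y)_m=y_m=z_m$. In the second, $H(y)_m$ lies between $y_m$ and $z_m$, so $|H(y)_m-z_m|\leq1-t^+$. Finally, $|H(y)_n-z_n|=1-|H(y)_n|$. Therefore
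\[
\|H(y)-H(z)\|\leq\max\bigl\{1-t^+,\,1-|H(y)_n|\bigr\}<1-t=|y_n-z_n|\leq\|y-z\|,
\]
a contradiction.
\end{proof}

To finish, take $\sigma$ and $\theta_n$ from Lemma~\ref{lem:signs} and define a non-expansive bijection $G\colon B\to B$ by $G(x)_n=\theta_nF(x)_{\sigma(n)}$. By \eqref{eq:signs}, $G(x)_n\neq0$ implies $x_nG(x)_n>0$. In particular, $G(x-x_ne_n)_n=0$, and so
\[
|G(x)_n|\leq\|G(x)-G(x-x_ne_n)\|\leq|x_n|.
\]
Thus, if $y=G(x)$ and $y_n\neq0$, then $x_n$ lies between $y_n$ and $\sgn y_n$. Lemma~\ref{lem:dense} therefore applies to $H=G^{-1}$. The continuous map $G$ has the same fixed points as $H$, so it is the identity, which is the assertion of Theorem~\ref{thm:main}.\qed

\section{A remark on \texorpdfstring{$\ell_\infty(\Gamma)$}{ell-infty(Gamma)}}

For an arbitrary non-empty set $\Gamma$, Haller and Leo \cite[Proposition~4]{HL} showed that non-expansive bijections of the unit ball of real $\ell_\infty(\Gamma)$ preserve extreme points. The proof above gives somewhat more.

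\begin{proposition}
For every non-expansive bijection $F$ of $B_{\ell_\infty(\Gamma)}$ onto itself, there is a signed permutation of the coordinates that agrees with $F$ at every point $x$ for which the set $C=\{\gamma\in\Gamma:|x_\gamma|<1\}$ is at most countable.
\end{proposition}

\begin{proof}
Countability plays no role in Lemma~\ref{lem:signs} or in the construction of $G$, so $H=G^{-1}$ again satisfies the hypotheses of Lemma~\ref{lem:dense}. As $H$ does not change coordinates of modulus $1$, it maps the face
\[
P=\{y\in B_{\ell_\infty(\Gamma)}:y_\gamma=x_\gamma\text{ for all }\gamma\notin C\}
\]
into itself. Identify $P$ with $[-1,1]^C$ and $C$ with a subset of $\mathbb N$. The proof of Lemma~\ref{lem:dense}, with indices restricted to $C$, shows that $H$ fixes a dense subset of $P$. By continuity, $G(x)=x$.
\end{proof}

The argument does not decide whether $B_{\ell_\infty(\Gamma)}$ is plastic for uncountable $\Gamma$, because a well-ordered set of reals cannot contain uncountably many disjoint non-empty sets $W_\gamma$.

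\end{document}
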